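\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.1in,vmargin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\PP}{\mathbf P}
\renewcommand{\AA}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tri}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title{Algebraic ellipticity of threefolds contracting to a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic Gromov ellipticity; cubic threefold; birational contraction; flop; torus torsor}
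\begin{document}

\begin{abstract}
We prove that a smooth complete complex threefold is algebraically Gromov elliptic if it admits a birational contraction onto a smooth cubic threefold. Thus the ellipticity of the cubic survives any sequence of blow-ups, flops and inverse flips with smooth outcome. The same holds for a general prime Fano threefold of genus eight. For a very general cubic, none of these threefolds is retract rational.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$. A spray on a smooth variety $X$ is a morphism from an algebraic vector bundle over $X$ to $X$ that is the identity on the zero section. One calls $X$ algebraically (Gromov) elliptic if some spray restricts on every fiber to a map that is submersive at the origin. Such a variety is unirational. Two questions going back to Gromov \cite[\S3.5]{Gro} remain open, see \cite[\S4]{Zai}. Is every smooth complete unirational variety algebraically elliptic? Is algebraic ellipticity a birational invariant of smooth complete varieties?

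Irrational examples are supplied by smooth cubic threefolds \cite{KZCub}, quartic double solids \cite{DKZ1}, double covers of $(\PP^1)^3$ \cite{DKZ2}, and very general Verra and Gushel--Mukai fourfolds \cite{ZaiGM}. Each of these results concerns a particular Fano model. On the birational side, blow-ups of flexible and related varieties are treated in \cite{LT,KKT}. Kusakabe and Miyazaki \cite{KM} show that the existence of a spray dominating at \emph{some} point is a birational invariant of smooth projective varieties. Banecki \cite{Ban} proves that all smooth projective retract rational varieties are algebraically elliptic, and Kaliman \cite{Kal} extends this to complete ones. This does not reach the very general cubic threefold, which has no decomposition of the diagonal \cite{EGS} and so is not retract rational.

In this paper we treat modifications of the cubic threefold that need not be morphisms. Recall that a birational map $\varphi:X\dashrightarrow V$ is a \emph{birational contraction} if $\varphi^{-1}$ contracts no divisor of $V$.

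\begin{theorem}\label{thm:main}
Let $X$ be a smooth complete threefold that admits a birational contraction onto a smooth cubic threefold $V\subset\PP^4$. Then $X$ is algebraically elliptic.
\end{theorem}

This class is closed under blow-ups with smooth centers, and under isomorphisms in codimension one between smooth complete threefolds. It contains every smooth projective threefold for which some minimal model program ends with a smooth cubic, whatever the singularities of the intermediate steps. Projectivity of $X$ is not required. Corollary~\ref{cor:V14} gives the same conclusion for genus eight.

We do not settle either of Gromov's questions. Even for the cubic, we do not treat models on which some of its divisors are contracted. The proof shows that only the images of those divisors remain in question. A \emph{local rank-one spray} near $x\in X$ is a morphism $s:U\times\AA^1\to X$ with $s(y,0)=y$, where $U$ is a Zariski neighborhood of $x$. Its velocity is $\partial_\tau s(x,0)$.

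\begin{theorem}\label{thm:local}
Let $\varphi:X\dashrightarrow V$ be any birational map from a smooth complete threefold to a smooth cubic threefold. Suppose that $x\in X$ does not lie in the closure of the image of any divisor contracted by $\varphi^{-1}$. Then there are three local rank-one sprays near $x$ whose velocities span $T_xX$.
\end{theorem}

Theorem~\ref{thm:main} follows, since a smooth variety having such sprays near every point is algebraically elliptic. This combines Gromov's localization lemma with the equivalence of ellipticity and subellipticity \cite{KZ}; see \cite[Lemma~2.5]{KZCub} and, for the absence of any projectivity assumption, \cite[\S2]{DKZ1}.

The sprays of \cite{KZCub} are built from the operation $p*q$ that gives the third point of $V$ on a secant line. They cannot simply be transported to $X$. A point $x$ where $\varphi$ is undefined corresponds to a whole curve on $V$, of uncontrolled degree. A general involution of $V$ carries it to a curve that is not contracted in $X$.

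We cancel this curve instead. In Section~\ref{sec:torsor} we construct a torus torsor over an open part of $V$ whose total space is rational. The obstruction to lifting a map to it has cohomological degree two, and it vanishes near a curve in general position. So $\varphi$ factors through an affine space on an \'etale neighborhood of its indeterminacy locus. In Section~\ref{sec:regular} we deduce that $\varphi$ agrees to high order along a suitable divisor with a map $\varphi'$ that factors through an affine space on a \emph{Zariski} neighborhood of $x$. This divisor is polar to a point $w$ moving on a line of $V$, and consequently
\[
 c=\varphi*(\varphi'*w)
\]
is regular at $x$. The map $\varphi$ is recovered from $c$ and affine parameters. In Section~\ref{sec:sprays} we turn this rational retraction into a regular one and restrict it to lines. The regularization device, which we use twice, is Banecki's.

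\section{A torus torsor over the cubic}\label{sec:torsor}

From now on $V\subset\PP^4$ is a smooth cubic threefold. Cohomology is \'etale cohomology. The first statement is an instance of the rationality of universal torsors over conic bundles with four singular fibers \cite{CS}; see \cite{TZ} for quartic del Pezzo surfaces in general. Over $\CC(t)$ it has a short proof.

\begin{proposition}\label{prop:torsor}
There are a reduced divisor $D_0\subset V$, a torus $T$ over $V_0=V\setminus D_0$, and a $T$-torsor $\mathcal P\to V_0$ such that the variety $\mathcal P$ is rational.
\end{proposition}
\begin{proof}
Projection from a general line makes $V$ birational to a conic bundle over $\PP^2$. Its discriminant $\Delta$ is a smooth quintic, over which the fibers are pairs of distinct lines \cite[\S1]{Mur}. Fix $o\in\Delta$. Write $\CC(\PP^2)=k(s)$, where $k=\CC(t)$, the function $t$ is the projection from $o$, and $s$ is a coordinate on the lines through $o$ with $s=\infty$ at $o$. Then $\Delta$ is a closed point of $\AA^1_k$ whose residue field $E=k(e)$ has degree four; here $e=s|_\Delta$.

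Let $\mathcal A\in\Br(k(s))$ be the class of the generic conic. On $\AA^1_k$ it is unramified away from $\Delta$. It splits over $k((1/s))$ by Hensel's lemma, because the fiber over $o$ has a smooth point. Let $a\in E^*$ represent its residue at $\Delta$. Faddeev's exact sequence \cite[\S6.4]{GS} and the equality $\Br(k)=0$ give
\begin{equation}\label{eq:faddeev}
 \mathcal A=\Cor_{E(s)/k(s)}(a,s-e),\qquad N_{E/k}(a)\in k^{*2}.
\end{equation}
Put $M=E[z]/(z^2-a)$ and $N=N_{M/E}$, and consider the $k$-variety
\[
 \mathcal Q=\{(s,u,\xi)\in\AA^1\times\Gm\times R_{M/k}\Gm:\ N(\xi)=u(s-e)\}.
\]
It is a torsor over $\AA^1_k\setminus\Delta$ under $T=\{(u,\xi):N(\xi)=u\}$, which is a five-dimensional torus. In particular $\mathcal Q$ is geometrically integral. By \eqref{eq:faddeev} and the projection formula, over $k(\mathcal Q)$ we have
\[
 \mathcal A=\Cor(a,u^{-1})=(N_{E/k}(a),u^{-1})=0.
\]
Hence the pullback of $\mathcal Q$ to the generic point of $V$ has function field purely transcendental over $k(\mathcal Q)$. This pullback spreads out to a torsor $\mathcal P$ over the complement of a divisor. It remains to show that $\mathcal Q$ is $k$-rational.

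The coordinate $\xi$ identifies $\mathcal Q$ with an open subset of the cone
\[
 \mathcal Y=N^{-1}(k+ke)\subset R_{M/k}\AA^1=\AA^8_k.
\]
Over $\bar k$ the map $N$ is $(u_i,v_i)_{i=1}^4\mapsto(u_iv_i)_{i=1}^4$, so it is flat, and it is smooth along $\mathcal Q$. As $\mathcal Q$ is the preimage of a dense open subset of the plane $k+ke$, it is dense in $\mathcal Y$. The cone is defined by two quadratic forms $q_i(\xi)=\Tr_{E/k}(\vartheta_iN(\xi))$ with $\vartheta_i\in E^*$. Both are nondegenerate.

Torsors under tori over the $C_1$-field $k$ are trivial, so $\mathcal Q$ has a $k$-point $p$. Choose coordinates with $p=(1,0,\dots,0)$ and
\[
 q_i=z_0z_i+r_i(z_1,\dots,z_7),\qquad i=1,2.
\]
Set $\lambda=z_2/z_1$ and eliminate $z_0$. This shows that the projectivization of $\mathcal Y$ is birational to the quadric over $k(\lambda)$ defined by the form that $q_2-\lambda q_1$ induces on $p^\perp/p$. That form is nondegenerate of rank six. It is isotropic because $k(\lambda)$ is a $C_2$-field. Thus the quadric is $k(\lambda)$-rational, and $\mathcal Q$ is $k$-rational.
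\end{proof}

We use the following form of proper base change. Let $(A,J)$ be a henselian pair, let $\Gamma$ be proper over $A$, and let $\Gamma_J$ be its restriction to $A/J$. Then
\begin{equation}\label{eq:gabber}
 H^n(\Gamma,\mathcal G)\simeq H^n(\Gamma_J,\mathcal G|_{\Gamma_J})
\end{equation}
for every bounded complex $\mathcal G$ of torsion sheaves. This follows from the usual proper base change theorem and Gabber's affine analog of it \cite{Gab}.

\begin{lemma}\label{lem:lift}
Let $C\subset V$ be a closed subset of dimension at most one such that $C\cap D_0$ is finite and $C\cap\Sing D_0=\varnothing$. Let $(A,J)$ be a henselian pair, where $A$ is a domain with fraction field $F$. Let $\Gamma$ be a proper $A$-scheme with generic fiber $\Spec F$. Suppose that a morphism $\rho:\Gamma\to V$ maps $\Spec F$ to the generic point of $V$ and maps the set $\Gamma_J$ into $C$. Then the pullback of $\mathcal P$ to $F$ is trivial.
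\end{lemma}
\begin{proof}
Let $n$ be the degree of a Galois extension of $\CC(V)$ that splits $T$, and put $\mathcal M=T[n]$. The Kummer sequence assigns to $\mathcal P$ a class $\theta\in H^2(V_0,\mathcal M)$. Since $n$ kills $H^1(F,T)$, this group injects into $H^2(F,\mathcal M)$. So it suffices to prove that $\theta$ vanishes over $F$.

Let $\mathcal G_0$ be the derived direct image of $\mathcal M$ under $V_0\hookrightarrow V$. The complement of a smooth divisor in a small ball has the homotopy type of a circle. Hence the cohomology sheaves of $\mathcal G_0|_C$ vanish in degrees at least two, and the one in degree one has finite support.

Choose a hyperplane $H$ that meets $C$ transversally, at smooth points of $C$ lying in $V_0$. Let $\mathcal G$ be the derived direct image of $\mathcal M$ under $V_0\setminus H\hookrightarrow V$. Near $C\cap H$ the complex $\mathcal G_0$ is a local system. By transversality, the direct image from the complement of $H$ therefore commutes with restriction to $C$. Thus
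\[
 H^2(C,\mathcal G|_C)=H^2(C\setminus H,\mathcal G_0|_{C\setminus H})=0.
\]
The vanishing follows from the hypercohomology spectral sequence, as $C\setminus H$ is affine of dimension at most one.

Regard $\theta$ as an element of $H^2(V_0\setminus H,\mathcal M)=H^2(V,\mathcal G)$. Its pullback to $\Gamma_J$ is zero, because the reduction of $\Gamma_J$ maps to $C$. By \eqref{eq:gabber} its pullback to $\Gamma$ is zero. Restricting to $\Spec F$ gives the assertion.
\end{proof}

\section{Removing the indeterminacy}\label{sec:regular}

Write the affine cone $\widehat V\subset\AA^5$ over $V$ as $\tri{p,p,p}=0$, with a symmetric trilinear form $\tri{\ ,\ ,\ }$. For points $p,q$ of $\widehat V$ with values in any $\CC$-algebra, put
\[
 p*q=\tri{p,q,q}\,p-\tri{p,p,q}\,q.
\]
This is the classical third point of intersection \cite{Man}. Direct expansion shows that $p*q=-q*p$ lies on $\widehat V$ and that
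\begin{gather}
 p*(p*q)=-\tri{p,p,q}^3\,q,\qquad (p*q)*q=\tri{p,q,q}^3\,p,\label{eq:star}\\
 \tri{p,p*q,p*q}=-\tri{p,q,q}\tri{p,p,q}^2.\label{eq:coef}
\end{gather}
We use the same symbol for the induced rational map $V\times V\dashrightarrow V$. Since $V$ is smooth, for every $p\in V$ neither $\tri{p,p,\cdot}$ nor $\tri{p,\cdot,\cdot}$ vanishes identically on $V$. In particular, $q\mapsto p*q$ is a birational involution of $V$.

The aim of this section is the following statement.

\begin{proposition}\label{prop:retract}
Under the hypotheses of Theorem~\ref{thm:local}, there are an affine neighborhood $U$ of $x$, morphisms $c:U\to V$ and $j:U\to\AA^L$, and a rational map $r:V\times\AA^L\dashrightarrow X$ with the following property. For general $y\in U$, the map $r$ is defined at $(c(y),j(y))$ and sends this point to $y$.
\end{proposition}

We need three lemmas. The first puts a curve in general position.

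\begin{lemma}\label{lem:general}
Let $B,C\subset V$ be closed subsets of dimension at most one, let $D\subsetneq V$ be closed, and let $p_0\in C$. There is a birational self-map $\sigma$ of $V$, regular near $C$, such that $\sigma(C)\cap B=\varnothing$, the set $\sigma(C)\cap D$ is finite, and $\sigma(p_0)\notin D$.
\end{lemma}
\begin{proof}
Only finitely many points of $V$ lie on infinitely many lines of $V$ \cite[\S8]{CG}, and the lines through one point lie in its tangent hyperplane. So the lines meeting $C$ do not cover $V$. For general $o\in V$ the involution $\sigma_o(p)=p*o$ is therefore regular near $C$. For fixed $p$ the map $o\mapsto p*o$ is dominant. Hence a general $\sigma_o$ sends $p_0$, and a chosen point of each component of $C$, outside $B\cup D$. Then $\sigma_o(C)\cap(B\cup D)$ is finite.

After applying one such involution we may assume that $B\cap C$ is finite. We check that a second general involution moves $C$ off $B$. Suppose that $\sigma_o(p)=b$ with $p\in C$ and $b\in B$. If $b\ne p$, then $o$ lies on the line $pb$, which is not contained in $V$. Such points $o$ form a set of dimension at most two. If $b=p$, then $o$ lies in the tangent hyperplane at one of the finitely many points of $B\cap C$. Neither happens for general $o$.
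\end{proof}

The second lemma is \cite[Proposition~3.1]{Ban}. We need it at a closed point that may not be rational, and for a singular target. Banecki's argument covers both, and we recall it.

\begin{lemma}\label{lem:banecki}
Let $K$ be a field of characteristic zero, let $Y\subset\AA^N_K$ be an integral locally closed subscheme, and let $y\in Y$ be a smooth closed point. Let $F=(F_1,\dots,F_l)$ be rational functions on $\AA^N_K$ that are regular at the generic point of $Y$ and whose restrictions to $Y$ are regular at $y$. Then there is $G\in\OO_{\AA^N_K,y}^{\,l}$ with $G|_Y=F|_Y$ that satisfies every polynomial relation over $K$ satisfied by $F$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is closed, of dimension $m\ge1$. Write $F_i=P_i/Q$ with polynomials $P_i,Q$ and $Q|_Y\ne0$. For a general linear subspace $\Lambda\subset\AA^N_K$ of dimension $N-m$, the map
\[
 Y\times\Lambda\longrightarrow\AA^N_K,\qquad(z,\lambda)\longmapsto z+\lambda,
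\]
is finite, and it is \'etale at $(y,0)$. Moreover $Y\cap\{Q=0\}$ has dimension less than $m$. So for each geometric point $\bar y$ over $y$, this set meets $\bar y+\Lambda$ at most in $\bar y$.

Let $S\subset Y\times\Lambda$ be defined by the ideal $\mathfrak a$ generated by the products of $Q(z)$ with the coordinates of $\lambda$. The fiber of the finite map $S\to\AA^N_K$ over $y$ is the reduced point $(y,0)$, with the same residue field as $y$. By Nakayama's lemma, $\OO_{\AA^N_K,y}\to\OO_{S,(y,0)}$ is surjective. Thus there is $\psi\in\OO_{\AA^N_K,y}^{\,N}$ such that
\[
 \psi(z+\lambda)\equiv z\pmod{\mathfrak a}\qquad\text{in }A=\OO_{Y\times\Lambda,(y,0)}.
\]
In $A$, the element $Q\circ\psi$ is a unit multiple of $Q(z)$. Also $P_i\circ\psi\equiv P_i(z)\equiv0$ modulo $Q(z)$. So $Q\circ\psi$ is nonzero and divides $P_i\circ\psi$ in $A$, and hence in $\OO_{\AA^N_K,y}$ by faithful flatness. Since $\psi$ is the identity on $Y$, we can take $G=F\circ\psi$.
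\end{proof}

The third lemma splits an \'etale neighborhood over a divisor close to a prescribed one. It is an elementary relative of Lindel's lemma \cite{Lin}.

\begin{lemma}\label{lem:split}
Let $(R,\mm)$ be a local ring and $J\subset\mm$ an ideal. Let $R'$ be a localization of an \'etale $R$-algebra at a prime over $\mm$, with $R/J\simeq R'/JR'$. For every $b\in J$ there is $d\equiv b\pmod{J^2}$ such that, for every $\nu\ge1$, there is a local $R$-algebra homomorphism $R'\to R/(d^\nu)$.
\end{lemma}
\begin{proof}
Write $R'$ as a localization of $R[z]/(P)$ in which $P'(z)$ is invertible. By \'etaleness, $R'\to R/J$ lifts to $R'\to R/J^2$. Let $\tau\in R$ represent the image of $z$. Then $P(\tau)\in J^2$ and $P'(\tau)$ is a unit. Taylor's formula gives
\[
 d:=P(\tau+b)/P'(\tau)\equiv b\pmod{J^2}.
\]
Since $b\in\mm$, the assignment $z\mapsto\tau+b$ defines a local homomorphism $R'\to R/(d)$. It lifts to every $R/(d^\nu)$ by \'etaleness.
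\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
If some birational map $X\dashrightarrow V$ is regular at $x$, we take it for $c$ and its inverse for $r$. Assume that there is no such map.

\smallskip\noindent\emph{Step 1: general position.}
Let $\Gamma$ be the closure of the graph of $\varphi$, with projections $\pi:\Gamma\to X$ and $\rho:\Gamma\to V$. Choose a neighborhood $U$ of $x$ that misses the images of the divisors contracted by $\varphi^{-1}$. Let $Z\ni x$ be the indeterminacy locus of $\varphi|_U$, and let $C$ be the closure of $\rho(\pi^{-1}Z)$. Then $\dim C\le1$. Indeed, $\varphi^{-1}$ is defined at the generic point of any surface in $C$, and would contract that surface into $Z$. Fix a closed point $\gamma\in\pi^{-1}(x)$.

Let $w_0,w_1\in\widehat V$ span a line of $V$, and put
\[
 B_0=\{p\in V:\tri{p,p,w_0}=\tri{p,p,w_1}=0\}.
\]
We claim that $\dim B_0\le1$. The homogeneous coordinate ring of $V$ is factorial, so otherwise the two quadrics would have a common factor. They are two of the five partial derivatives of the cubic form. The common factor and the other three would have a common zero in $\PP^4$, contrary to smoothness.

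Apply Lemma~\ref{lem:general} with $p_0=\rho(\gamma)$ and
\[
 B=B_0\cup\Sing D_0,\qquad D=D_0\cup\{p\in V:\tri{p,p,w_0}\tri{p,w_0,w_0}=0\}.
\]
As $\pi$ is proper and $\rho(\pi^{-1}(x))\subset C$, we can shrink $U$ so that $\sigma\rho$ is regular on $\pi^{-1}(U)$ and its image misses $B_0$. Replace $\varphi,\rho,C$ by $\sigma\varphi,\sigma\rho,\sigma(C)$. Then $\varphi$ is still regular on $U\setminus Z$, and still $\rho(\pi^{-1}Z)\subset C$. Now $C$ satisfies the hypothesis of Lemma~\ref{lem:lift}, and $\rho(\gamma)\notin D$.

Let $R=\OO_{X,x}$, with maximal ideal $\mm$. Represent $\varphi$ by a vector $f\in\widehat V(R)$ whose entries have no common factor. These entries vanish together exactly where $\varphi$ is undefined. In particular they lie in $\mm$. Put
\[
 b_i=\tri{f,f,w_i},\qquad J=(b_0,b_1)\subset\mm.
\]
Since $\varphi(U\setminus Z)$ misses $B_0$, the zero set of $J$ lies in $Z$.

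\smallskip\noindent\emph{Step 2: factorization on an \'etale neighborhood.}
Let $A$ be the henselization of the pair $(R,J)$. It is a filtered union of regular local rings $R'$ as in Lemma~\ref{lem:split}. Lemma~\ref{lem:lift} applies to $\Gamma\times_X\Spec A$. So the pullback of $\mathcal P$ by $\varphi$ is trivial over the fraction field $F'$ of one such $R'$.

Choose a dense open subset $\mathcal P^\circ\subset\mathcal P$ that is isomorphic to an open subset of an affine space, and on which the projection to $V$ lifts to a morphism $\Phi:\mathcal P^\circ\to\widehat V\setminus\{0\}$. Tori are unirational, so the $F'$-points of a trivial torsor are Zariski dense. Therefore
\[
 f=\lambda\,\Phi(\alpha)\qquad\text{for some }\lambda\in F'^*\text{ and }\alpha\in\mathcal P^\circ(F').
\]
Write $R'=\OO_{Y,y_0}$ for a smooth subvariety $Y\subset\AA^N$. Extend $\lambda$ and the coordinates of $\alpha$ to rational functions on $\AA^N$ that are regular at the generic point of $Y$. We get a rational map $\AA^N\dashrightarrow\widehat V$ whose restriction to $Y$ is $f$, which is regular at $y_0$. Lemma~\ref{lem:banecki} gives
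\[
 G\in\widehat V(\OO_{\AA^N,y_0})\qquad\text{with}\qquad G|_Y=f.
\]

\smallskip\noindent\emph{Step 3: cancellation.}
Apply Lemma~\ref{lem:split} to $b_0$. Since $J^2\subset\mm J$, the resulting element has the form $d=\mu_0b_0+\mu_1b_1$, with $\mu_0\equiv1$ and $\mu_1\equiv0$ modulo $\mm$. Thus
\[
 d=\tri{f,f,w},\qquad\text{where } w=\mu_0w_0+\mu_1w_1\in\widehat V(R)\text{ and }w(x)=w_0.
\]
Both $d$ and $\tri{f,w,w}$ are nonzero elements of $R$. Indeed, $f$ is proportional to a vector of functions regular at $\gamma$ whose value represents $\rho(\gamma)$, and $\rho(\gamma)\notin D$. By Krull's intersection theorem we can choose $\nu\ge4$ with
\begin{equation}\label{eq:nu}
 \tri{f,w,w}\,d^2\notin(d^\nu).
\end{equation}

Lift to $R$ the images of the coordinates under $\OO_{\AA^N,y_0}\to R'\to R/(d^\nu)$. This defines a morphism $g:\Spec R\to\AA^N$ with $g(x)=y_0$, and
\[
 f':=G\circ g\in\widehat V(R)\qquad\text{satisfies}\qquad f'\equiv f\pmod{d^\nu}.
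\]
Put $h=f'*w$. By the first identity in \eqref{eq:star},
\[
 f*h\equiv f*(f*w)=-d^3w\pmod{d^\nu}.
\]
Hence the vector $c=-d^{-3}(f*h)$ has entries in $R$, and $c\equiv w$ modulo $d$. In particular $c(x)=w_0\ne0$. So $c$ defines a morphism from a neighborhood of $x$ to $V$.

By \eqref{eq:coef} we have $\tri{f,h,h}\equiv-\tri{f,w,w}d^2$ modulo $d^\nu$, so $\tri{f,h,h}\ne0$ by \eqref{eq:nu}. The second identity in \eqref{eq:star} gives
\[
 c*h=d^{-6}\tri{f,h,h}^3f\ne0.
\]
Thus $c*h$ represents $\varphi$. Shrink $U$ to an affine neighborhood on which $c$ and $j=(g,\mu_0,\mu_1)$ are regular. The rational map
\[
 r(p,a,m_0,m_1)=\varphi^{-1}\Bigl(p*\bigl(G(a)*(m_0w_0+m_1w_1)\bigr)\Bigr)
\]
on $V\times\AA^{N}\times\AA^2$ has the required property.
\end{proof}

\section{The sprays}\label{sec:sprays}

The map $r$ need not be defined at $(c(x),j(x))$. We move this point by an involution until it lies over a general point of $V$, where Lemma~\ref{lem:banecki} can be applied fiberwise. Moving to a general point and back is the method of \cite{KZCub,DKZ1}.

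\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $U,c,j,r$ from Proposition~\ref{prop:retract}. Adding coordinates that $r$ ignores, we may assume that $j$ is a closed embedding. Choose a dominant rational map $\Psi:\AA^3\dashrightarrow V$. Let $\Omega\subset U\times\AA^3$ be the open set of pairs $(y,v)$ such that $\Psi$ is defined at $v$ and $\tri{c(y),\Psi(v),\Psi(v)}\ne0$. By \eqref{eq:star}, the formula $\kappa(y,v)=c(y)*\Psi(v)$ defines a morphism $\kappa:\Omega\to V$, and
\[
 \kappa(y,v)*\Psi(v)=c(y).
\]
The set $\Omega$ contains the generic point $\xi$ of $\{x\}\times\AA^3$. The map $v\mapsto\kappa(x,v)$ is dominant, hence generically \'etale.

Embed $\Omega$ in $V\times\AA^{L+3}$ by $(y,v)\mapsto(\kappa(y,v),j(y),v)$. Its generic fiber over $V$ is a smooth integral locally closed subscheme $Y\subset\AA^{L+3}_K$, where $K=\CC(V)$, and $\xi$ is a closed point of $Y$. The rational map
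\[
 F:V\times\AA^L\times\AA^3\dashrightarrow U,\qquad F(z,a,v)=r(z*\Psi(v),a),
\]
is defined at the generic point of $\Omega$, and it restricts to the projection $\Omega\to U$. Apply Lemma~\ref{lem:banecki} to the coordinates of $F$ in a closed affine embedding of $U$. We obtain a rational map
\[
 G:V\times\PP^{L+3}\dashrightarrow X
\]
that is regular at $\xi$ and also restricts on $\Omega$ to the projection. Since $X$ is complete, the indeterminacy locus $\Sigma$ of $G$ has codimension at least two.

Choose a general $v_0\in\AA^3$, and put $z_0=\kappa(x,v_0)$ and $a_0=(j(x),v_0)$. Then $G$ is regular at $(z_0,a_0)$. Since $z_0$ is a general point of $V$, the fiber $\Sigma_{z_0}$ has codimension at least two in $\PP^{L+3}$. Since $\kappa(x,\cdot)$ is \'etale at $v_0$, the projection $\kappa^{-1}(z_0)\to U$ is \'etale at $(x,v_0)$. This projection is a restriction of $G(z_0,\cdot)$, so $G(z_0,\cdot)$ is submersive at $a_0$.

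A general projective line through $a_0$ misses $\Sigma_{z_0}$. Choose three such lines whose direction vectors $e_1,e_2,e_3$ map to a basis of $T_xX$. Put
\[
 s_i(y,\tau)=G\bigl(\kappa(y,v_0),\,(j(y),v_0)+\tau e_i\bigr),\qquad \tau\in\PP^1.
\]
The argument of $G$ avoids $\Sigma$ for $y=x$ and all $\tau$. As $\PP^1$ is proper, the same holds for all $y$ in a neighborhood $U'$ of $x$. So $s_i:U'\times\PP^1\to X$ is a morphism with $s_i(y,0)=y$, and the three velocities span $T_xX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a birational contraction, the hypothesis of Theorem~\ref{thm:local} holds at every point of $X$. The localization principle recalled in the introduction gives the result.
\end{proof}

The map $\varphi$ in Theorem~\ref{thm:local} may depend on the point, which gives further cases. Let $W$ be a general prime Fano threefold of genus eight, that is, a general linear section of $\operatorname{Gr}(2,6)$ of codimension five. A general section of the dual tautological bundle vanishes on an elliptic quintic $B\subset W$. Blowing up $B$, flopping and contracting a divisor gives the Fano--Iskovskikh map $\chi_B:W\dashrightarrow V$ onto a smooth cubic threefold \cite{IM}. Its inverse contracts exactly one divisor, with image $B$.

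\begin{corollary}\label{cor:V14}
Every smooth complete threefold $X$ with a birational contraction $\psi:X\dashrightarrow W$ is algebraically elliptic.
\end{corollary}
\begin{proof}
Let $x\in X$. Since $\psi$ is a contraction, the total transform $C_x\subset W$ of $x$ has dimension at most one. The dual tautological bundle is globally generated of rank two, so a general $B$ misses $C_x$. The inverse of $\chi_B\psi$ can contract only the divisor contracted by $\chi_B^{-1}$. The center of this divisor on the graph of $\psi$ maps onto $B$ and onto its center on $X$. Since $B\cap C_x=\varnothing$, the latter center does not contain $x$. Thus Theorem~\ref{thm:local} applies at $x$, and $x$ was arbitrary.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{Ban} J.~Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.
\bibitem{CG} C.~H.~Clemens and P.~A.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.
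\bibitem{CS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{$R$-equivalence on conic bundles of degree $4$}, Duke Math. J. \textbf{54} (1987), 671--677.
\bibitem{DKZ1} A.~Dvorsky, S.~Kaliman, and M.~Zaidenberg, \emph{Algebraic ellipticity of quartic double spaces}, arXiv:2610.07260.
\bibitem{DKZ2} A.~Dvorsky, S.~Kaliman, and M.~Zaidenberg, \emph{Algebraic ellipticity of double covers of $(\mathbf P^1)^3$}, arXiv:2611.04983.
\bibitem{EGS} P.~Engel, O.~de Gaay Fortman, and S.~Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.
\bibitem{Gab} O.~Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. \textbf{87} (1994), 325--335.
\bibitem{GS} P.~Gille and T.~Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006.
\bibitem{Gro} M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.
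\bibitem{IM} A.~Iliev and D.~Markushevich, \emph{The Abel--Jacobi map for a cubic threefold and periods of Fano threefolds of degree $14$}, Doc. Math. \textbf{5} (2000), 23--47.
\bibitem{Kal} S.~Kaliman, \emph{A remark on Banecki's theorem}, arXiv:2608.07843.
\bibitem{KKT} S.~Kaliman, F.~Kutzschebauch, and T.~T.~Truong, \emph{On subelliptic manifolds}, Israel J. Math. \textbf{228} (2018), 229--247.
\bibitem{KZ} S.~Kaliman and M.~Zaidenberg, \emph{Gromov ellipticity and subellipticity}, Forum Math. \textbf{36} (2024), 373--376.
\bibitem{KZCub} S.~Kaliman and M.~Zaidenberg, \emph{Algebraic Gromov's ellipticity of cubic hypersurfaces}, Proc. Steklov Inst. Math. \textbf{329} (2025), 79--87.
\bibitem{KM} Y.~Kusakabe and T.~Miyazaki, \emph{Meromorphic approximation of holomorphic maps into algebraically elliptic projective varieties}, arXiv:2610.32384.
\bibitem{LT} F.~L\'arusson and T.~T.~Truong, \emph{Algebraic subellipticity and dominability of blow-ups of affine spaces}, Doc. Math. \textbf{22} (2017), 151--163.
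\bibitem{Lin} H.~Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. \textbf{65} (1981), 319--323.
\bibitem{Man} Yu.~I.~Manin, \emph{Cubic Forms}, second edition, North-Holland, 1986.
\bibitem{Mur} J.~P.~Murre, \emph{Algebraic equivalence modulo rational equivalence on a cubic threefold}, Compositio Math. \textbf{25} (1972), 161--206.
\bibitem{TZ} Yu.~Tschinkel and Z.~Zhang, \emph{Universal torsors over quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.
\bibitem{Zai} M.~Zaidenberg, \emph{Algebraic Gromov ellipticity: a brief survey}, Taiwanese J. Math. (2025).
\bibitem{ZaiGM} M.~Zaidenberg, \emph{Algebraic ellipticity of Gushel--Mukai fourfolds and Verra-type varieties}, arXiv:2612.42305.
\end{thebibliography}
\end{document}
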